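\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}

\newtheorem{statement}{Statement}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\st}[1]{\texttt{#1}}
\newcommand{\bx}{{\Box}}
\newcommand{\nor}{\mathbin{\downarrow}}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A 114-State Turing Machine Whose Behavior Is Independent of Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must $n$ be before ZFC can no longer determine the Busy Beaver number $BB(n)$? Yedidia and Aaronson showed in 2016 that $n=7{,}910$ is enough. Later work brought this down to $142$, or to $140$ under an additional consistency hypothesis. We show that $n=114$ is enough, assuming only that ZFC is consistent. We give an explicit $114$-state Turing machine $Z$, with one tape and two symbols, that halts on the blank tape if and only if ZFC is inconsistent. The machine does not enumerate proofs. It looks for a truth assignment to the positive integers that satisfies four short equations, which we prove can be satisfied exactly when ZFC is consistent. The transition table is printed in full, and its correctness is proved by hand.
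\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

By G\"odel's second incompleteness theorem, if Zermelo--Fraenkel set theory with choice (ZFC) is consistent, then it cannot prove its own consistency. A Turing machine that halts exactly when ZFC is inconsistent therefore runs forever, although ZFC cannot prove that it does. The size of the smallest such machine indicates how early this limitation appears among simple programs.

Yedidia and Aaronson~\cite{ya} gave the first explicit machine whose behavior is independent of ZFC. It has $7{,}910$ states, and the proof that it runs forever assumes the consistency of large cardinals. The machine in this paper has $114$ states and needs no such assumption.

\subsection{Turing Machines}

We use the standard Busy Beaver model, as in~\cite{ya}. A machine has one two-way infinite tape and the symbols $0$ (blank) and $1$. A transition either halts, or writes a symbol, moves one cell left or right, and enters a state. The halting state is not counted. Machines start on the blank tape.

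\subsection{The Busy Beaver Function}

Rad\'o's function $BB(n)$ is the largest number of steps taken by a halting $n$-state machine~\cite{rado}. Its values are known for $n\le5$~\cite{bb5}. If an $n$-state machine never halts, then any upper bound on $BB(n)$ reduces this fact to a finite computation. So a machine whose nonhalting is unprovable puts $BB(n)$ out of reach. We prove that this happens by $n=114$.

\subsection{Parsimony}

Three ideas keep the state count low.

The first is a very short set theory. It consists of four Boolean equations, in which a single term can serve as a formula, as a predicate and as a set. There are no bound variables or side conditions.

The second is to search for a model rather than a proof. The machine tries truth assignments one after another, so it needs no logical axioms and no rules of inference.

The third is to let one arithmetic loop do three jobs. Iterating a Collatz-like map builds the terms, reads their truth values from a table stored as a single integer, and computes how many tables must be tried.

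\subsection{Implementation Overview}

The machine is a $53$-state \emph{program}, which spells out the four equations, together with a $61$-state \emph{processor}. Section~\ref{sec:z} states the main result and proves that the equations are satisfiable exactly when ZFC is consistent. Section~\ref{sec:proc} describes the program and verifies the processor. Section~\ref{sec:search} analyzes the search and completes the proof. Appendix~\ref{sec:list} lists the machine. We have not checked the construction by computer; its correctness rests on the proofs below.

\section{Related Work}

After~\cite{ya}, O'Rear reduced the state count to $1{,}919$ and then $748$ by enumerating proofs directly. Riebel reached $745$, Ridenour $636$, and Wade $432$; see~\cite{frontier,bb5,wiki}. The best bounds we know of are the ones recorded on the Busy Beaver Challenge wiki in 2026~\cite{wiki}. They are $142$ states, and $140$ states assuming the consistency of the theory NF+CS. Our construction does not use those machines. Aaronson~\cite{frontier} conjectures that ZF already fails to determine $BB(20)$.

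Several of our ingredients are classical. Trading consistency for the satisfiability of ground instances goes back to Herbrand, and our witnesses are a form of Hilbert's $\varepsilon$-terms. Our fourth equation is a reflection principle, in the tradition of Ackermann, L\'evy and Friedman. Recovering first-order logic from binary relations and a pairing device is the method of Tarski and Givant~\cite{tg}. Friedman~\cite{friedman} showed that extensionality can be recovered in a set theory with Collection; we include a short proof using bisimulations. Lemma~\ref{lem:table} is the parity-vector argument of Terras~\cite{terras}, applied to a different map. Storing data in the jump targets of a chain of states is due to Ben-Amram and Petersen~\cite{bap}, and is called \emph{introspection} in~\cite{ya}.

\section{A Turing Machine that Halts If and Only If ZFC Is Inconsistent}\label{sec:z}

\begin{theorem}\label{thm:main}
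The $114$-state machine $Z$ of Appendix~\ref{sec:list} halts on the blank tape if and only if ZFC is inconsistent.
\end{theorem}

\begin{corollary}
If ZFC is consistent, then $Z$ runs forever and ZFC cannot prove this. Moreover, there is no integer $k$ for which ZFC proves $BB(114)\le k$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} can be carried out in ZFC. A proof that $Z$ runs forever would thus give a proof of the consistency of ZFC, contrary to G\"odel's theorem. If ZFC proved $BB(114)\le k$, it could verify that $Z$ does not halt within $k$ steps and conclude that $Z$ runs forever.
\end{proof}

Since ZF and ZFC are equiconsistent, the same holds for ZF.

\subsection{The Mathematical Statement}

Define functions $g$ and $h$ on the positive integers by
\[
g(2k)=5k+2,\qquad g(2k+1)=5k+3,\qquad h(n)=g(n)+2.
\]
We call positive integers \emph{terms}, and define a constant, an \emph{application} and a \emph{box} by
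\[
c=1,\qquad a\cdot b=g^{a}(h(b)),\qquad \bx a=g^{a+1}(1),
\]
where exponents denote iteration. Between terms, juxtaposition means application. It associates to the left, and $\bx$ binds more tightly.

The map $g$ is injective and satisfies $g(n)>n$. So every term is uniquely $g^j(r)$ with $r$ outside the range of $g$. Modulo $5$, the values of $g$ are $2$ or $3$, and those of $h$ are $4$ or $0$. It follows that $ab$ determines $a$ and $b$, that $\bx a$ determines $a$, that no box is an application, and that $c$ is neither. Each application or box is larger than its parts.

Write $A\nor B$ for ``neither $A$ nor $B$.''

\begin{statement}\label{st}
One can give every term $t$ a truth value $[t]$ so that, for all terms $x,p,q,u,v$,
\begin{align}
[x]&=[x\,u]\nor[x\,x],\label{e1}\\
[\bx(p\,q)\,c\,u\,v\,x]&=[p\,v\,u\,x]\nor[q\,v\,x],\label{e2}\\
[c\;\bx(q\,p)\;x]&=[c\,q\,x\,x]\nor[p\,x],\label{e3}\\
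[c\;(\bx\bx q)\;\bx(q\,x\,p)\;u]&=[c\;(\bx\bx q)\;x]\nor[c\,x].\label{e4}
\end{align}
\end{statement}

The intended reading of $[c\,a\,y]$ is ``$y$ is a member of $a$.'' Equation~\eqref{e1} provides quantifiers, and \eqref{e2} builds new relations from old ones. Equation~\eqref{e3} is Separation. Equation~\eqref{e4} provides a set $\bx\bx q$ closed under taking witnesses for $q$ and subsets of those witnesses.

\begin{theorem}\label{thm:equiv}
Statement~\ref{st} holds if and only if ZFC is consistent.
\end{theorem}

The next two subsections prove the two directions.

\subsection{From Set Theory to the Statement}

Suppose ZFC is consistent, and fix a model of $\mathrm{ZFC}+V=L$. Inside it, define the class of \emph{objects} by recursion: an object is a pair $(X,i)$, where $X$ is a set of objects and $i\in\{0,1\}$. The \emph{members} of $(X,i)$ are the elements of $X$. There are just two empty objects. The model has a definable well-ordering, which gives meaning to ``least'' below.

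By external recursion on the term $t$, we define an object $|t|$ and, for each $k\ge0$, a definable $k$-ary relation $\rel t(y_1,\dots,y_k)$ on objects. These will satisfy:
\begin{itemize}
\item[(a)] $\rel t(\vec y)$ holds if and only if no $z$ satisfies $\rel t(\vec y,z)$;
\item[(b)] $\rel{ab}(\vec y)$ holds if and only if $\rel a(|b|,\vec y)$ holds;
\item[(c)] if some $z$ satisfies $\rel t(z)$, then $|t|$ does.
\end{itemize}
A relation of a single arity extends to a family satisfying (a). For shorter tuples use (a) itself, and for longer ones put $\rel t(\vec y,z)=\neg\rel t(\vec y)$.

For applications, take (b) as the definition; (a) is inherited. For other terms, extend the following relations:
\begin{itemize}
\item $\rel c(a,y)$ says that $y$ is a member of $a$;
\item $\rel{\bx(pq)}(d,u,v,x)=\rel p(v,u,x)\nor\rel q(v,x)$;
\item for every remaining term, the $0$-ary relation is true.
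\end{itemize}

If $t$ is not a box, let $|t|$ be the least $z$ with $\rel t(z)$, or $(\emptyset,0)$ if there is none. Then $|qx|=w_q(|x|)$, where $w_q(y)$ is the least $z$ with $\rel q(y,z)$, with the same default.

If $t$ is a box, then $\rel t(z)$ does not depend on $z$, so (c) holds whatever $|t|$ is. Let $U_q$ be the smallest set with the following property: if $y\in U_q$ or $y$ is empty, then $(Y,0)\in U_q$ for every set $Y$ of members of $w_q(y)$. It exists by Power Set, Replacement and an $\omega$-step recursion. Put
\[
|\bx\bx q|=(U_q,0),\qquad
|\bx(a\,p)|=\bigl(\{y: y\text{ is a member of }|a|\text{ and }\neg\rel p(y)\},\,i\bigr).
\]
Here $i=0$ if $a$ is an application $qx$ such that $|x|$ is in $U_q$ or is empty, and $i=1$ otherwise. Give all other boxes the value $(\emptyset,0)$.

Let $[t]$ be the truth value of the $0$-ary relation $\rel t$ in the model. Equation~\eqref{e1} follows from (a)--(c), and \eqref{e2} holds by definition. Equation~\eqref{e3} holds because $[cqxx]$ says that $|x|$ is not a member of $|q|$. The left side of \eqref{e4} says that $|\bx(qxp)|\notin U_q$. This object lies in $U_q$ exactly when its second coordinate is $0$, that is, when $|x|\in U_q$ or $|x|$ is empty. These two conditions are $[c(\bx\bx q)x]$ and $[cx]$. Hence Statement~\ref{st} holds.

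\subsection{From the Statement to Set Theory}

Now fix truth values satisfying \eqref{e1}--\eqref{e4}. From \eqref{e1} we get
\begin{equation}\label{star}
[t]\iff\text{no $z$ satisfies }[tz]\iff\neg[tt].
\end{equation}
In particular, if any $z$ satisfies $[tz]$, then $z=t$ does.

Let $\B$ be the set of binary relations on terms of the form $Q(v,x)=[qvx]$. Let $\T$ be the set of ternary relations of the form $R(u,v,x)=[puvx]$. For binary relations, define
\[
(Q_1\star Q_2)(u,v)\iff\exists x\,\bigl(Q_1(u,x)\wedge Q_2(v,x)\bigr).
\]

\begin{lemma}\label{lem:B}
The set $\B$ is closed under Boolean operations and $\star$. If $Q\in\B$ and $a$ is a term, then the relation $(v,x)\mapsto Q(a,x)$ is in $\B$.
\end{lemma}

\begin{proof}
Let $R\in\T$ and $Q\in\B$. By \eqref{e2}, the relation
\[
\nu(R,Q)(u,v,x)=R(v,u,x)\nor Q(v,x)
\]
is in $\T$. Fixing the first argument of $R$ gives a relation in $\B$. By \eqref{star}, the relation $\neg\exists x\,R(u,v,x)$ is also in $\B$.

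By \eqref{star} there is a true term $t$. Then $w=tt$ and $tw$ are false, so $ww$ and $tw(tw)$ are true. Thus $[wwx]$ and $[tw(tw)x]$ are false for all $x$. By \eqref{e2}, the relation $Q_0(v,x)=[\bx(tw)\,c\,(tw)\,v\,x]$ satisfies $Q_0(w,x)$ for all $x$.

Put $R_0=\nu(R,Q_0)$, for any $R\in\T$. Then $R_0(v,w,x)$ is always false, so $\nu(R_0,Q)(w,v,x)=\neg Q(v,x)$. Thus $\B$ is closed under complement. Next, $R_1=\nu(\nu(R_0,Q_1),\neg Q_0)$ satisfies $R_1(v,w,x)=Q_1(v,x)$. So $\nu(R_1,Q_2)(w,v,x)=Q_1(v,x)\nor Q_2(v,x)$, which gives all Boolean operations.

In particular $\B$ contains the full relation $\mathbf 1$, and $\T$ contains the empty relation $\emptyset=\nu(R,\mathbf 1)$. Finally,
\[
\nu(\nu(\emptyset,Q_1),\neg Q_2)(u,v,x)=Q_1(u,x)\wedge Q_2(v,x).
\]
Quantifying $x$ gives $Q_1\star Q_2$. Taking $Q_2=\mathbf 1$ and fixing $u=a$ gives the last claim.
\end{proof}

Put $E(a,y)=[cay]$, and write $a\approx b$ if $E(a,y)\Leftrightarrow E(b,y)$ for all $y$. This relation is the complement of $(E\star\neg E)\cup(\neg E\star E)$, so it is in $\B$. Let $\M$ be the set of terms modulo $\approx$. In $\M$, let $y\in a$ mean that $E(a,y')$ holds for some $y'\approx y$. Two distinct elements of $\M$ may still have the same members; we call elements with the same members \emph{copies} of each other. There is at most one empty element.

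Let $\R$ be the set of binary relations on $\M$ whose pullbacks to terms lie in $\B$. By Lemma~\ref{lem:B}, it is closed under Boolean operations and $\star$. It contains equality, the relation $\ni$ (whose pullback is $E\star{\approx}$), and each relation $(v,x)\mapsto(x=a)$. It is closed under converse, since the converse of $Q$ is $({=})\star Q$. It is therefore closed under relational composition, which we write $Q_1;Q_2$, with $Q_1$ applied first.

\begin{lemma}\label{lem:SC}
Let $Q\in\R$.
\begin{itemize}
\item[(S)] For all $a,b\in\M$, some element has as its members exactly those $y\in a$ that satisfy $Q(b,y)$.
\item[(C)] There is a $W\in\M$ with the following property. Suppose that $x\in W$ or $x$ is empty, and that $\exists y\,Q(x,y)$. Then some $y\in W$ satisfies $Q(x,y)$, and every $z\subseteq y$ has a copy in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
For (S), Lemma~\ref{lem:B} gives a term $p$ such that $[py]$ is the negation of $E(a,y)\wedge Q(b,y)$. By \eqref{star}, $E(a,y)$ implies $\neg[cayy]$. Hence \eqref{e3} gives
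\begin{equation}\label{sep}
E(\bx(ap),y)\iff E(a,y)\wedge Q(b,y).
\end{equation}
This proves (S). Note that $Q=\mathbf 1$ gives $\bx(ap)\approx a$.

For (C), let $q$ be a term defining $Q$, and put $W=\bx\bx q$. Choose a representative of $x$ for which $[cWx]$ or $[cx]$ holds. By \eqref{star}, the term $y=qx$ satisfies $Q(x,y)$. For every $p$, equation \eqref{e4} makes $[c\,W\,\bx(yp)\,u]$ false for all $u$. So $E(W,\bx(yp))$ holds, by \eqref{star}. Now apply \eqref{sep} with $a=y$. The relation $\mathbf 1$ shows that $y\in W$. The relation $\ni$, with $b=z$, shows that $W$ contains a copy of $z$.
\end{proof}

\begin{lemma}\label{lem:def}
In $\M$, unordered pairs exist. Every binary relation that is first-order definable in $(\M,\in)$ with parameters lies in $\R$.
\end{lemma}

\begin{proof}
By (S) there is an empty element $e$. Given $a$ and $b$, we may assume that $a$ is nonempty or $a=b$. Apply (C) to the relation ``$y=a$ if $x$ is empty, and $y=b$ otherwise,'' which is in $\R$. Then $W$ contains $a$, and hence $b$. By (S), some element has exactly the members $a$ and $b$.

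For $Q\in\R$, let $Q^!=Q\cap\neg(Q\star{\neq})$. This relates $s$ to $a$ when $a$ is the only element with $Q(s,a)$. Put
\[
\Sigma={\ni^!},\qquad H={\ni}\cap\neg(\mathbf 1\star\Sigma),\qquad
\pi_0=({\ni};\Sigma)^!,\qquad \pi_1=(H;{\ni};\Sigma)^!.
\]
Thus $H$ relates an element to those of its members that are not singletons. The relations $\pi_0,\pi_1$ are partial functions in $\R$. They send any element of the form $\{\{a\},\{e,\{b\}\}\}$ to $a$ and $b$ respectively.

By composing them we obtain, for each $n$, partial functions $\rho_1,\dots,\rho_n\in\R$ such that every $n$-tuple is $(\rho_1(s),\dots,\rho_n(s))$ for some $s$. Call $s$ a \emph{code} if all $\rho_i(s)$ are defined. For a formula $\varphi$ in the variables $x_1,\dots,x_n$, let $X_\varphi(s,s')$ say that $s$ codes a tuple satisfying $\varphi$; the argument $s'$ is ignored.

We show by induction that $X_\varphi\in\R$. The condition that $s$ is a code is $\bigcap_i(\rho_i\star\mathbf 1)$, and we intersect with it throughout. The formula $x_i\in x_j$ gives $(\rho_i\cap(\rho_j;{\ni}))\star\mathbf 1$. Equalities between variables, or with parameters, are similar. Boolean connectives are immediate. The formula $\exists x_i\,\varphi$ gives $\bigl(\bigcap_{j\ne i}\rho_j\star\rho_j\bigr);X_\varphi$.

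Finally, the relation defined by $\varphi(x_1,x_2)$ is the converse of $\rho_1\cap X_\varphi$, composed with $\rho_2$.
\end{proof}

So $\M$ satisfies Pairing and full Separation, and (C) holds for every definable $Q$. Four applications of (C) supply the remaining axioms.

\emph{Weak Power Set.} Let $Q(x,y)$ say $y=a$. Then $W$ contains a copy of every subset of $a$.

\emph{Collection.} Given $a$ and a formula $\psi(w,y)$, let $Q(x,y)$ say that either $x$ is empty and $y=a$, or $x$ has a single member $w$ and $\psi(w,y)$ holds. Then $W$ contains a singleton of each $w\in a$. It therefore contains a $\psi$-witness for each $w\in a$ that has one.

\emph{Transitive supersets.} In the preceding argument, let $\psi(w,y)$ say $y=w$. If $W$ contains a singleton of $w$, then it contains $w$ and a singleton of each member of $w$. So the set of $w\in W$ that have a singleton in $W$ is transitive and includes $a$. In particular, Union holds.

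\emph{Infinity.} Let $Q(x,y)$ say that the members of $y$ are $x$ and the members of $x$. Then $W$ contains $e$, and it contains a successor of each of its members.

It remains to obtain Extensionality. A relation $B$ is a \emph{bisimulation} if, whenever $B(x,y)$ holds, each $x'\in x$ has a $y'\in y$ with $B(x',y')$, and each $y'\in y$ has such an $x'\in x$. Write $x\sim y$ if some set of codes of pairs represents a bisimulation relating $x$ to $y$. Then $\sim$ is a definable bisimulation.

It contains every definable bisimulation $B$. Indeed, if $B(x,y)$, restrict $B$ to a transitive set containing $x$ and $y$. The restriction is a bisimulation, and Collection (twice), Union and Separation give a set of codes representing it.

Equality is a bisimulation, as are converses and compositions of bisimulations. So $\sim$ is an equivalence relation. The relation ``each member of either element is equivalent to a member of the other'' contains $\sim$. It is therefore a bisimulation, and so equals $\sim$.

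On $\M/{\sim}$, define $x\mathrel\varepsilon y$ to mean that $x\sim x'$ for some $x'\in y$. By the last paragraph, this is well defined and extensional. Pairing, Union, Separation, Collection and Infinity pass to the quotient, using the same sets as witnesses. For Power Set, suppose $z$ is an $\varepsilon$-subset of $a$. Then $z\sim\{w\in a:w\mathrel\varepsilon z\}$, and the latter set has a copy in the weak power set of $a$. Copies are equivalent, so Power Set holds.

Thus $\M/{\sim}$ is a model of ZF without Foundation. The constructible universe of its well-founded part is a model of ZFC. This completes the proof of Theorem~\ref{thm:equiv}. \qed

\section{The Program and the Processor}\label{sec:proc}

\subsection{Concept}

A positive integer $\tau$ determines a \emph{table}: a term $t$ is true under $\tau$ if $t\cdot\tau$ is odd. Looking up a truth value is thus one more application.

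\begin{lemma}\label{lem:table}
Among any $2^{n+2}$ consecutive positive integers $\tau$, every assignment of truth values to $1,\dots,n$ occurs.
\end{lemma}

\begin{proof}
If $r-r'$ is even, then $g(r)-g(r')=\frac52(r-r')$. So the parities of $r,g(r),\dots,g^n(r)$ depend only on $r$ modulo $2^{n+1}$, and distinct residues give distinct parity vectors. By counting, every vector occurs. As $\tau=2k$ runs through the even numbers in the given range, $h(\tau)=5k+4$ runs through all residues modulo $2^{n+1}$. Since $t\cdot\tau=g^t(h(\tau))$, the lemma follows.
\end{proof}

A \emph{block} is a maximal run of $1$s. We write $\langle n_0,\dots,n_r\rangle$ for blocks of these lengths, separated by single $0$s and followed by blank tape. Blocks are numbered from $0$. The tape normally has the form
\[
\cdots\;1\;0^{\gamma}\;\langle\,\ell,\;x_1,\dots,x_6,\;\tau,\;a_1,\dots,a_k,\;1\,\rangle,\qquad\gamma\ge2.
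\]
The $1$ on the left is the \emph{mark}. The \emph{gap} $\gamma$ is the program counter, and the contents of the tape to the left of the mark will not matter. Block $0$ records pending operations. Blocks $1$ to $5$ hold the variables $x,p,q,u,v$, in that order, and block $6$ holds slack. Block $7$ is the table. The blocks $a_1,\dots,a_k$ form a stack. The final block, of length $1$, is the \emph{seed}.

\subsection{The Program}

The program consists of the states $\st{I1},\dots,\st{I53}$. On reading $0$, each leaves it unchanged, moves right, and enters the next one, cyclically. On reading $1$, each starts an instruction, as follows.

\begin{itemize}
\item The instructions $x,p,q,u,v,\tau,c$ push the corresponding number. The instruction $\bx$ replaces the top of the stack, $a$, by $\bx a$.
\item A superscript $+$ means ``and then \emph{apply}'': replace the top two entries $a,b$, with $b$ on top, by $a\cdot b$.
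\item The instruction $\mathsf{end}$ abbreviates $x^+\,\tau^+$, and $\mathsf{end}_0$ abbreviates $x\;\tau^+$.
\item The instruction $\mathsf{probe}$ pushes $c$, after making sure that no blocks are missing.
\item The instruction $\mathsf{check}$ pops three numbers. Reading odd as true, it tests whether the lowest is the $\nor$ of the other two.
\item The instruction $\mathsf{next}$ advances the variables.
\end{itemize}

\begin{center}
\begin{tabular}{|r|l|l|}
\hline
States & Instructions & Last number pushed, or action\\\hline
1--10 & $\mathsf{probe}\ q\ \bx\ \bx^+\ q\ x^+\ p^+\ \bx^+\ u^+\ \tau^+$ & $c\,(\bx\bx q)\,\bx(qxp)\,u\,\tau$\\
11--15 & $c\ q\ \bx\ \bx^+\ \mathsf{end}$ & $c\,(\bx\bx q)\,x\,\tau$\\
16--17 & $c\ \mathsf{end}$ & $c\,x\,\tau$\\
18 & $\mathsf{check}$ & tests \eqref{e4}\\\hline
19--23 & $c\ q\ p^+\ \bx^+\ \mathsf{end}$ & $c\,\bx(qp)\,x\,\tau$\\
24--27 & $c\ q^+\ x^+\ \mathsf{end}$ & $c\,q\,x\,x\,\tau$\\
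28--29 & $p\ \mathsf{end}$ & $p\,x\,\tau$\\
30 & $\mathsf{check}$ & tests \eqref{e3}\\\hline
31--37 & $p\ q^+\ \bx\ c^+\ u^+\ v^+\ \mathsf{end}$ & $\bx(pq)\,c\,u\,v\,x\,\tau$\\
38--41 & $p\ v^+\ u^+\ \mathsf{end}$ & $p\,v\,u\,x\,\tau$\\
42--44 & $q\ v^+\ \mathsf{end}$ & $q\,v\,x\,\tau$\\
45 & $\mathsf{check}$ & tests \eqref{e2}\\\hline
46 & $\mathsf{end}_0$ & $x\,\tau$\\
47--49 & $x\ u^+\ \tau^+$ & $x\,u\,\tau$\\
50--51 & $x\ \mathsf{end}$ & $x\,x\,\tau$\\
52 & $\mathsf{check}$ & tests \eqref{e1}\\\hline
53 & $\mathsf{next}$ & advances the variables\\\hline
\end{tabular}
\end{center}

\subsection{The Processor}

We now verify the routines against Appendix~\ref{sec:list}. Several routines borrow transitions from one another or from the program, and we name the borrowed states where they occur.

The pairs $(\st{S1},\st{S2})$, $(\st{A1},\st{A2})$ and $(\st{B1},\st{B2})$ run right to the second $0$ after the last block, changing nothing on the way. The pairs $(\st{T1},\st{T2})$ and $(\st{M2},\st{M3})$ likewise run left to the first occurrence of two consecutive $0$s. We say that the machine \emph{returns} when it enters \st{T1}. Entering \st{S1} appends a new seed and returns. Since the old seed becomes a stack entry, this pushes $c=1$.

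\begin{lemma}[Fetching]\label{lem:fetch}
Suppose the last block is the seed, and the machine is in state $\st{K}j$ in block $0$, where $1\le j\le 8$. If block $j$ exists, the machine pushes its length and returns. Otherwise it enters \st{M1} to the right of the last block, with the tape unchanged.
\end{lemma}

\begin{proof}
The \st{K} states count $j$ zeros. This puts \st{K0} on the first cell of block $j$, or on a blank if there is no such block. The second case is immediate.

In the first case, let the block have length $n$. State \st{K0} erases its first cell. Suppose \st{F1} finds $r\ge1$ cells of the block remaining. It erases one of them. States \st{F2} and \st{F3} insert a $1$ at the right end of the block, shifting all later blocks one cell to the right. States \st{F4} and \st{F5} come back, moving each separator one cell to the left. This removes the inserted $1$ and lengthens the last block by one. They stop at the run of $0$s in front of what remains of block $j$. State \st{F4} has filled the last of these $0$s, and \st{K0} erases it again. Now \st{F1} finds $r-1$ cells remaining.

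After $n-1$ such rounds, the last block has length $n$ and \st{F1} reads $0$. State \st{F6} fills in all the $0$s back to block $j-1$. Then \st{I11} restores the separator and enters \st{S1}. If block $j$ is the seed itself, then $n=1$ and there are no rounds.
\end{proof}

\begin{lemma}[Arithmetic]\label{lem:arith}
Entering \st{B1} changes $\langle\dots,a,1\rangle$ to $\langle\dots,\bx a,1\rangle$. Entering \st{A1} changes $\langle\dots,a,b,1\rangle$ to $\langle\dots,a\cdot b,1\rangle$. In both cases the machine returns.
\end{lemma}

\begin{proof}
A \emph{pass} begins with the tape ending in $0\,1^n\,0\,1^e$, where $e\ge0$, and with \st{G1} at, or heading left toward, the $0$ between the two runs. State \st{G1} fills that $0$.

If $n\ge2$, then \st{G2} and \st{G3} make a new $0$ two cells farther left. States \st{G4}, \st{N2} and \st{G5} append three $1$s, and \st{G6} passes control back to \st{G1}. This replaces $(n,e)$ by $(n-2,e+5)$. If $n\le1$, then \st{G2} or \st{G3} fills the $0$ in front of $1^n$, leaving a run of length $n+e+2$. So the whole pass produces a single run of length $g(n)+e$, with \st{I33} on the cell just before it.

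If that cell is $1$, then \st{I33} erases it, and \st{B1}, \st{B2} begin another pass with $e=0$. If it is $0$, then \st{I33} and \st{I34} lead to \st{S1}. Thus a preceding block of length $a$ is consumed in $a+1$ passes, and the result takes its place.

From \st{B1}, the first pass has $(n,e)=(1,0)$, and the result is $g^{a+1}(1)$. From \st{A1}, state \st{G5} first lengthens the seed to $2$. The first pass then has $(n,e)=(b,2)$, and the result is $g^a(h(b))$.
\end{proof}

\begin{lemma}[Checking]\label{lem:check}
Entering \st{C1} on $\langle\dots,\tau,a_1,a_2,a_3,1\rangle$ erases the last four blocks. Read odd as true. If $a_1=a_2\nor a_3$, the machine writes a new seed and returns. Otherwise it is in \st{C10}, on the $0$ just after $\tau$.
\end{lemma}

\begin{proof}
State \st{C1} fills each separator, and \st{C2} and \st{I18} restore it if another block follows. So \st{C3} begins at the right end and erases the seed, which now has length $2$. States \st{C4} and \st{C5} erase $a_3$ and record its parity. If $a_3$ is odd, \st{C8} erases $a_2$. If it is even, \st{C6} and \st{C7} erase $a_2$ and record its parity.

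The machine reaches $a_1$ in \st{C10} if $a_2$ and $a_3$ are both even, and in \st{C9} otherwise. These two states alternate while erasing $a_1$. So the machine ends in \st{C9} exactly when $a_1=a_2\nor a_3$. In that case \st{S2} writes the seed.
\end{proof}

\begin{lemma}[Dispatching]\label{lem:dispatch}
Suppose the machine returns with gap $\gamma\ge2$, and block $0$ has length $\ell$.
\begin{itemize}
\item If $\ell\ge2$, it erases the first cell of block $0$. It then enters block $1$, in \st{A1} if $\ell$ is even and in \st{K6} if $\ell$ is odd.
\item If $\ell=1$, it extends block $0$ and moves the mark, each by one cell to the left. It then reads the first cell of block $0$ in state $\st{I}i$, where $i\equiv\gamma-1\pmod{53}$.
\end{itemize}
\end{lemma}

\begin{proof}
State \st{D0} erases the first cell of block $0$. If more cells remain, \st{D1}, \st{D2} and \st{D3} find their parity. If none remain, \st{C10} restores the erased cell and \st{D4} adds another on its left. Then \st{D5} finds and erases the mark, and \st{D6} writes it one cell farther left, whatever that cell held. The gap is again $\gamma$, and the program states cross it starting from \st{I52}.
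\end{proof}

An instruction therefore begins with block $0$ of length $2$. If it writes $0$, that length becomes $1$ and nothing is pending. If it writes $1$ and moves right, the length stays $2$, and one application follows; this implements the superscript $+$.

The instruction $\mathsf{end}$ moves left instead. It uses \st{G5} and \st{G6} to extend block $0$ to length $4$, and then fetches $x$. The next three returns cause an application, a fetch of $\tau$, and another application. The instruction $\mathsf{end}_0$ uses only \st{G6} and gives length $3$, which omits the first application. Both occur only when $\gamma\ge16$, so there is room for the extension.

In each case, unless a check fails or a block is missing, the machine eventually returns with $\ell=1$ and gap $\gamma+1$. It then runs the next instruction.

\subsection{Repairs}

The instruction $\mathsf{probe}$ fetches block $8$. When the stack is empty and no blocks are missing, block $8$ is the seed, so this pushes $c$. When there are too few blocks, the machine enters \st{M1} and carries out a \emph{repair}.

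Repairs and the instruction $\mathsf{next}$ both finish with the same \emph{lookahead}. States \st{Y1} and \st{Y2} pass over the current block and the following one. If there is a further block, \st{Y3} returns. Otherwise the current block is the last one before the seed, and \st{Y3} begins a pass just as \st{B2} would. That block is then replaced by its box, and the machine returns.

\begin{lemma}[Repair]\label{lem:repair}
Suppose the machine enters \st{M1} to the right of the seed, with a gap of at least $3$. Suppose the first block of length greater than $1$ has length $n\ge3$. Then this block is split into blocks of lengths $1$ and $n-2$. If the second of these is the last block before the seed, it is replaced by $\bx(n-2)$. The next instruction executed is $\mathsf{probe}$.
\end{lemma}

\begin{proof}
State \st{M1} finds the seed, and \st{M2} and \st{M3} run left to the gap. State \st{M4} reads the third cell of the gap, which is $0$, and writes a new mark there. This makes $\gamma=2$. States \st{M5} and \st{M6} skip the blocks of length $1$ and erase the second cell of the first longer block. The lookahead follows. The machine returns with $\ell=1$ and $\gamma=2$, so Lemma~\ref{lem:dispatch} selects \st{I1}.
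\end{proof}

A failed $\mathsf{probe}$ always has a gap of at least $3$, because it has erased a cell of block $0$. So repairs are repeated until there are nine blocks.

\section{The Search}\label{sec:search}

\subsection{One Round}

Write $(x_1,\dots,x_6;\tau)$ for the situation in which the machine has returned with blocks $\langle1,x_1,\dots,x_6,\tau,1\rangle$ and will execute \st{I1} next. Its \emph{level} is $m=x_1+\dots+x_6-5$. In the next lemma, $1^k$ denotes $k$ consecutive entries equal to $1$.

\begin{lemma}\label{lem:round}
Start from $(x_1,\dots,x_6;\tau)$ at level $m$. Consider equations \eqref{e1}--\eqref{e4} under the table $\tau$, with $(x,p,q,u,v)=(x_1,\dots,x_5)$.
\begin{enumerate}
\item[(i)] If one of them fails, the machine halts if $\tau=1$, and otherwise reaches $(1^5,m;\tau-1)$.
\item[(ii)] If all hold and $(x_1,\dots,x_6)=(a,1^k,b,\dots)$ with $k\ge0$ and $b\ge2$, the machine reaches $(1^k,a+1,b-1,\dots;\tau)$.
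\item[(iii)] If all hold, $(x_1,\dots,x_6)=(m,1^5)$ and $\tau\ge2$, the machine reaches $(1^5,m+1;\bx(\tau-1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Section~\ref{sec:proc}, the program tests the four equations in turn.

(i) At the first failed check, \st{C10} writes a seed on the cell just after $\tau$, and \st{D4} erases the last cell of $\tau$. State \st{V1} passes over the rest of $\tau$ and the separator before it. States \st{V2} and \st{V3} fill all the remaining separators, together with one cell of the gap. State \st{I1} erases that extra cell and enters \st{K8}. Blocks $0$ to $6$ have now merged into one block of length $m+12$. The \st{K} states run off the right end, and the machine enters \st{M1}.

If $\tau$ was $1$, there are now two consecutive $0$s between the merged block and the seed. States \st{M2} and \st{M3} stop there. So \st{M4} reads the last cell of the merged block, and the machine halts.

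Otherwise the blocks are $\langle m+12,\tau-1,1\rangle$. Six repairs split off six blocks of length $1$. No box is taken, since $\tau-1$ lies between the split block and the seed. The result is $(1^5,m;\tau-1)$.

(ii) The instruction $\mathsf{next}$ skips block $0$ in state \st{N1}. States \st{N2}, \st{G5} and \st{N3} fill the separator after $a$ and the separator after each of the $k$ blocks of length $1$. State \st{M6} then erases the first cell of $b$. Thus $a,1^k,b$ becomes $a+2k+1,\,b-1$. The lookahead returns without taking a box, and the program cycles back to \st{I1}. Then $k$ repairs turn $a+2k+1$ into $1^k,a+1$.

(iii) This is the same computation with $k=5$ and with $\tau$ in the role of $b$. This time the lookahead replaces $\tau-1$ by its box. Five repairs follow.
\end{proof}

In terms of the partial sums $x_1<x_1+x_2<\dots<x_1+\dots+x_5$, rule (ii) is the successor rule for the colexicographic order on $5$-element subsets of $\{1,\dots,m+4\}$. It therefore leads from $(1^5,m)$ to $(m,1^5)$ through every $6$-tuple of positive integers with sum $m+5$.

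So level $m$ tests the equations for all $(x,p,q,u,v)$ with sum at most $m+4$. Call a truth assignment \emph{good for level $m$} if it passes all these tests. At level $m$, the machine decreases $\tau$ until it finds a good table. It halts if it runs out of tables.

\subsection{Initialization}

No states are spent on initialization. The machine starts in \st{G4}, say on cell $0$. States \st{G4}, \st{N2}, \st{G5}, \st{G1} and \st{G2} write $1$s on cells $0,1,2,-1,-2$ respectively. States \st{I33} and \st{I34} lead to \st{S1}, and the machine returns with blocks $\langle5,1\rangle$.

Block $0$ has odd length. So the machine shortens it to $4$, enters \st{K6}, and runs off the right end. The resulting repair writes the first mark and produces $\langle1,\bx2,1\rangle=\langle1,22,1\rangle$.

Six more repairs follow, each of which splits the last block before the seed. Put
\[
\tau_0=22,\qquad\tau_{j+1}=\bx(\tau_j-2)=g^{\tau_j-1}(1).
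\]
The machine thus reaches $(1^6;\tau_6)$, which is the start of level $1$.

\subsection{There Are Enough Tables}

We must show that the machine never runs out of tables at a level that has a good assignment. Define
\[
s_0=1,\qquad s_1=13,\qquad s_2=10^7,\qquad s_{i+1}=4^{s_i}\quad(i\ge2).
\]
We have $2.5\,n\le g(n)\le2.5\,n+2$, and hence $g(n)+2\le2.5\,(n+2)$. It follows that
\[
\bx a<a\cdot b\le 2.5^{\,a}\,(2.5\,b+6).
\]
The term $1\cdot1$ equals $13$. For $a=b=13$, the bound above is less than $6\times10^6$. For $a=b=s\ge10^7$, it is less than $4^s$. So if $a,b\le s_i$, then $a\cdot b$ and $\bx a$ are at most $s_{i+1}$.

At level $m$, each variable is at most $m\le s_{m-1}$. The terms in \eqref{e1}--\eqref{e4} have nesting depth at most $6$. Hence every term looked up at level $m$ is at most $s_{m+5}$.

We also need the following estimate, for $i\ge2$:
\begin{equation}\label{grow}
\text{if }\tau\ge8s_i\text{ and }n\ge\tau/2,\quad\text{then}\quad g^n(1)\ge2^{4s_i}=s_{i+1}^2\ge8s_{i+1}.
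\end{equation}
Now $\tau_1=g^{21}(1)\ge2.5^{21}>8s_2$. Five applications of \eqref{grow} give $\tau_6\ge8s_7$.

\begin{lemma}\label{lem:level}
Suppose the machine is at $(1^5,m;\tau)$ with $\tau\ge8s_{m+6}$. If no assignment is good for level $m$, the machine halts. Otherwise it reaches $(1^5,m+1;\tau^*)$ for some $\tau^*\ge8s_{m+7}$.
\end{lemma}

\begin{proof}
If there is no good assignment, then Lemma~\ref{lem:round}(i) eventually applies to each of $\tau,\tau-1,\dots,1$ in turn. So the machine halts.

If there is one, note that $2^{s_{m+5}+2}\le4s_{m+6}\le\tau/2$. By Lemma~\ref{lem:table}, the largest good table $\tau'\le\tau$ satisfies $\tau'\ge\tau/2$. The machine descends to $\tau'$ and passes every test. It then enters level $m+1$ with table $\tau^*=\bx(\tau'-1)=g^{\tau'}(1)$. By \eqref{grow}, $\tau^*\ge8s_{m+7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The machine starts level $1$ with a table of size at least $8s_7$. By Lemma~\ref{lem:level} and induction, it runs forever if and only if every level has a good assignment. Each finite set of instances of \eqref{e1}--\eqref{e4} is tested at all sufficiently large levels. So, by propositional compactness, $Z$ runs forever if and only if Statement~\ref{st} holds. By Theorem~\ref{thm:equiv}, this happens if and only if ZFC is consistent.
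\end{proof}

\subsection{Cost Analysis}

The states are distributed as follows.
\begin{center}
\begin{tabular}{|l|l|r|}
\hline
Component & States & Number\\\hline
Program & \st{I} & 53\\
Returning and dispatching & \st{T}, \st{D} & 9\\
Fetching and seeding & \st{K}, \st{F}, \st{S} & 17\\
Arithmetic & \st{A}, \st{B}, \st{G} & 10\\
Checking & \st{C} & 10\\
Search control & \st{V}, \st{M}, \st{N}, \st{Y} & 15\\\hline
Total & & 114\\\hline
\end{tabular}
\end{center}

\section{Future Work}

The result one would most like is the exact least $n$ for which ZFC cannot determine $BB(n)$. We have not found it. Assuming ZFC is consistent, it lies between $6$ and $114$, and Aaronson's conjecture that it is at most $20$ remains open. Our design cannot approach $20$ by tuning alone, since the program and the processor each exceed that size.

Smaller gains look possible. The program spends about one state on each symbol of the equations, so a shorter version of Statement~\ref{st} would lower the bound directly. It would also be useful to have a formal verification of $Z$, and to know whether similarly short equations can capture large cardinal axioms.

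\appendix
\section{Explicit Listing of $Z$}\label{sec:list}

The start state is \st{G4}. Each entry gives the symbol written, the direction of motion, and the next state.

\subsection*{The processor (61 states)}

\begin{center}\small\ttfamily
\begin{tabular}{|l|l|l||l|l|l|}
\hline
\textrm{State}&\textrm{Read 0}&\textrm{Read 1}&\textrm{State}&\textrm{Read 0}&\textrm{Read 1}\\\hline
T1&0 L T2&1 L T1&G2&1 L I33&1 L G3\\
T2&0 R D0&1 L T1&G3&1 L I33&0 R G4\\
D0&0 R D0&0 R D1&G4&1 R N2&1 R G4\\
D1&0 L C10&1 R D2&G5&1 L G6&1 R N3\\
D2&0 R A1&1 R D3&G6&1 R K1&1 L G1\\
D3&0 R K6&1 R D2&C1&1 R C2&1 R C1\\
D4&1 L D5&0 L V1&C2&0 L C3&1 L I18\\
D5&0 L D5&0 L D6&C3&0 L C4&0 L C3\\
D6&1 R I52&1 R I52&C4&0 L C6&0 L C5\\
K8&0 R K7&1 R K8&C5&0 L C8&0 L C4\\
K7&0 R K6&1 R K7&C6&0 L C10&0 L C7\\
K6&0 R K5&1 R K6&C7&0 L C9&0 L C6\\
K5&0 R K4&1 R K5&C8&0 L C9&0 L C8\\
K4&0 R K3&1 R K4&C9&0 R S2&0 L C10\\
K3&0 R K2&1 R K3&C10&1 L D4&0 L C9\\
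K2&0 R K1&1 R K2&V1&0 L V2&1 L V1\\
K1&0 R K0&1 R K1&V2&1 L V3&1 L V2\\
K0&0 L M1&0 R F1&V3&0 R I1&1 L V2\\
F1&0 L F6&0 R F2&M1&0 L M1&1 L M2\\
F2&1 R F3&1 R F2&M2&0 L M3&1 L M2\\
F3&0 L F4&0 R F2&M3&0 L M4&1 L M2\\
F4&1 L F5&1 L F4&M4&1 R M5&HALT\\
F5&0 R K0&0 L F4&M5&0 R M5&1 R M6\\
F6&1 L F6&1 R I11&M6&0 R M5&0 R Y1\\
S1&0 R S2&1 R S1&N1&0 R N2&1 R N1\\
S2&1 L T1&1 R S1&N2&1 R G5&1 R N2\\
A1&0 R A2&1 R A1&N3&1 R G5&1 L M6\\
A2&0 L G5&1 R A1&Y1&0 R Y2&1 R Y1\\
B1&0 R B2&1 R B1&Y2&0 R Y3&1 R Y2\\
B2&0 L G1&1 R B1&Y3&0 L G1&1 L T1\\
G1&1 L G2&1 L G1&&&\\\hline
\end{tabular}
\end{center}

\subsection*{The program (53 states)}

On reading $0$, state $\st{I}i$ writes $0$, moves right, and enters $\st{I}(i+1)$, except that \st{I53} enters \st{I1}. The transitions on reading $1$ are as follows.

\begin{center}\small\ttfamily
\begin{tabular}{|ll|ll|ll|ll|}
\hline
I1&0 R K8&I15&1 L G5&I29&1 L G5&I43&1 R K5\\
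I2&0 R K3&I16&0 R S1&I30&0 R C1&I44&1 L G5\\
I3&0 R B1&I17&1 L G5&I31&0 R K2&I45&0 R C1\\
I4&1 R B1&I18&0 R C1&I32&1 R K3&I46&1 L G6\\
I5&0 R K3&I19&0 R S1&I33&0 R B1&I47&0 R K1\\
I6&1 R K1&I20&0 R K3&I34&1 R S1&I48&1 R K4\\
I7&1 R K2&I21&1 R K2&I35&1 R K4&I49&1 R K7\\
I8&1 R B1&I22&1 R B1&I36&1 R K5&I50&0 R K1\\
I9&1 R K4&I23&1 L G5&I37&1 L G5&I51&1 L G5\\
I10&1 R K7&I24&0 R S1&I38&0 R K2&I52&0 R C1\\
I11&0 R S1&I25&1 R K3&I39&1 R K5&I53&0 R N1\\
I12&0 R K3&I26&1 R K1&I40&1 R K4&&\\
I13&0 R B1&I27&1 L G5&I41&1 L G5&&\\
I14&1 R B1&I28&0 R K2&I42&0 R K3&&\\\hline
\end{tabular}
\end{center}

\end{document}
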